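\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of nonuniqueness]{A short proof of nonuniqueness for\\ semilinear heat equations\\ with a singular stationary solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N>2$, and let $u^*$ be a positive radial singular stationary solution of $\partial_tu-\Delta u=f(u)$ in $\RN$.
Hisa and Miyamoto showed that a second solution, bounded for $t>0$, starts from $u^*$ when the growth rate of $f$ lies between the Sobolev and Joseph--Lundgren exponents.
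We give a short elementary proof of their theorem.
It rests on one explicit classical supersolution, $u^*(\rho(x,t))$, where
\[
(\rho+|x|)^{\e}+(\rho-|x|)^{\e}=(2\sqrt{\e t})^{\e}\quad\text{for}\ |x|<\sqrt{\e t},
\]
$\rho=|x|$ elsewhere, and $\e>0$ is small.
No self-similar solution of a model equation is needed, and the Joseph--Lundgren exponent comes from the inequality $k+(N-1)/k\ge 2\sqrt{N-1}$.
The proof removes one hypothesis of the original theorem and covers the critical and subcritical cases without change.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with positive solutions of the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu-\Delta u=f(u), & x\in\RN,\ t>0,\\
u(x,0)=u_0(x), & x\in\RN,
\end{cases}
\end{equation}
in dimension $N>2$.
Our purpose is to give a simple proof of the theorem of Hisa--Miyamoto~\cite{HM}, according to which uniqueness fails when $u_0$ is a singular stationary solution.

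We adopt the setting of \cite{HM}.
With $p_S:=(N+2)/(N-2)$, the conditions on $f$ are as follows:
\begin{itemize}
\item[(A1)] $f\in C^1[0,\infty)\cap C^2(0,\infty)$ and $f(0)=f'(0)=0$;
\item[(A2)] $f'$ and $f''$ are positive on $(0,\infty)$;
\item[(A3)] $f'(u)^2/(f(u)f''(u))$ has a finite limit $q_f$ as $u\to\infty$;
\item[(A4)] $Q(u):=uf(u)-(p_S+1)\int_0^uf(s)\di s$ is nonnegative on $[0,\infty)$.
\end{itemize}
Thus $q_f=p/(p-1)$ for $f(u)=u^p$, while exponential growth corresponds to $q_f=1$.
On this scale the Sobolev and Joseph--Lundgren exponents read
\[
q_S:=\frac{N+2}{4},\qquad q_{JL}:=\frac{N-2\sqrt{N-1}}{4}.
\]
Under (A1)--(A3) one has $q_f\ge1$ and $1/f$ is integrable at infinity (see Section~3).
We put
\[
F(u):=\int_u^\infty\frac{\di s}{f(s)},\qquad
\gamma^*:=\frac{N}{2(q_f-1)}\quad(\gamma^*:=\infty\ \text{if}\ q_f=1).
\]
We write $S(t)w:=G_t*w$ with $G_t(x):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, and
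\[
\|w\|_{L^\gamma_{ul}(\RN)}:=\sup_{z\in\RN}\|w\|_{L^\gamma(B(z,1))}.
\]
Radial functions are identified with functions of $r=|x|$.

\begin{definition}\label{D}
A nonnegative measurable function $u$ is called a solution of problem~\eqref{P} in $\RN\times[0,T)$ if it is finite and satisfies
\begin{equation}\label{mild}
u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\di s
\end{equation}
almost everywhere in $\RN\times(0,T)$.
\end{definition}

By a \emph{singular solution} we mean a positive function $u^*\in C^2(0,\infty)$ which tends to $\infty$ as $r\to0^+$ and solves
\begin{equation}\label{ODE}
u''+\frac{N-1}{r}u'+f(u)=0.
\end{equation}
The initial function in the main theorem is specified by the following known fact, which is due to Miyamoto~\cite{M18} and Miyamoto--Naito~\cite{MN23} near the origin and to \cite{HM} on the whole half-line.

\begin{proposition}\label{Psing}
Assume $N>2$, {\rm (A1)--(A4)} and $q_f<q_S$.
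There is exactly one singular solution $u^*$.
It is decreasing, and
\begin{equation}\label{asym}
F(u^*(r))=\frac{r^2}{2N-4q_f}(1+o(1))\quad\text{as}\ r\to0^+.
\end{equation}
\end{proposition}

\begin{theorem}[Supercritical case]\label{T1}
Assume $N>2$, {\rm (A1)--(A4)} and $q_{JL}<q_f<q_S$, and let $u^*$ be the singular solution.
Then problem~\eqref{P} with $u_0=u^*$ has two distinct positive solutions in the sense of Definition~{\rm\ref{D}}.
The first is $u^*$ itself, in $\RN\times[0,\infty)$.
The second, $u$, is classical in $\RN\times(0,t_0)$ for some $t_0>0$ and satisfies there
\begin{equation}\label{bound}
0<u(x,t)\le u^*\bigl(\max\{|x|,c\sqrt t\}\bigr)
\end{equation}
with a constant $c>0$.
In particular $u\in L^\infty_{loc}((0,t_0),L^\infty(\RN))$.
Furthermore, for $1\le\gamma<\gamma^*$,
\begin{equation}\label{conv}
\lim_{t\to0^+}\|u(t)-u^*\|_{L^\gamma_{ul}(\RN)}=0.
\end{equation}
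\end{theorem}

This is \cite[Theorem 1.4]{HM} with one hypothesis fewer.
When $q_f=1$, that paper also requires $f'(u)^2\le f(u)f''(u)$ for large $u$ (condition (A6) there), which excludes, for instance, $f(u)=u^\beta e^u$.
The same proof yields \cite[Theorem 1.5]{HM}, without the condition imposed there on the derivative of the remainder in \eqref{asym}.

\begin{theorem}[Critical and subcritical cases]\label{T2}
Assume $N>2$, {\rm (A1)--(A3)} and $q_S\le q_f<N/2$.
If $u^*$ is a singular solution with the property \eqref{asym}, then all the conclusions of Theorem~{\rm\ref{T1}} hold.
\end{theorem}

Both theorems follow from a criterion that involves neither convexity nor a growth rate of $f$.

\begin{theorem}[A criterion for nonuniqueness]\label{T3}
Let $N>2$, and let $f:[0,\infty)\to[0,\infty)$ be nondecreasing and locally Lipschitz.
Let $u^*$ be a singular solution such that
\begin{itemize}
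\item[(H1)] $u^{*\prime}<0$ on $(0,\infty)$, and $r^{N-1}u^{*\prime}(r)\to0$ as $r\to0^+$;
\item[(H2)] $\limsup_{r\to0^+}h(r)<h_{JL}$, where
\[
h(r):=\frac{rf(u^*(r))}{|u^{*\prime}(r)|},\qquad h_{JL}:=N-2q_{JL}=\frac N2+\sqrt{N-1}.
\]
\end{itemize}
Then the conclusions of Theorem~{\rm\ref{T1}} hold, with \eqref{conv} valid for every $\gamma\in[1,\infty)$ such that $u^*\in L^\gamma(B(0,1))$.
\end{theorem}

We now review earlier work.
Nonuniqueness caused by a singular stationary solution goes back to Ni--Sacks~\cite{NS85}, who treated $f(u)=u^{N/(N-2)}$ in a ball; for this power in $\RN$ see Terraneo~\cite{T02} and Naito~\cite{N26}.
Galaktionov--V\'azquez~\cite{GV97} treated the powers between $N/(N-2)$ and the Joseph--Lundgren exponent, as well as the exponential in a ball for $2<N<10$.
Souplet--Weissler~\cite{SW03} found regular self-similar solutions for these powers even with data slightly above $u^*$.
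Results in two dimensions are given in \cite{IRT19,IKNW21,FIRT}.

The closest work is \cite{HM}, which contains the only proof for general $f$ and $N>2$ that we know of.
It starts from a forward self-similar solution for $u^p$ or $e^u$ whose profile crosses the singular profile; such solutions are supplied by \cite{SW03,F18}.
The transformation of Fujishima--Ioku~\cite{FI18} turns it into a supersolution for $f$ near the origin.
This is glued to $u^*$ along a curve of intersection found by the implicit function theorem, and the resulting corner is handled by Green's formula on moving domains.
The second solution is then obtained from truncated initial data and a comparison principle.

We next describe our method.
We keep the plan of \cite{HM}, which is to find a supersolution that starts from $u^*$ and is bounded for $t>0$.
However, we obtain it from $u^*$ alone, by changing the independent variable.
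If $v=u^*(\rho(x,t))$, then $f$ enters the inequality $\partial_tv-\Delta v\ge f(v)$ only through the ratio $h$; see \eqref{key}.
For $|\nabla\rho|\le1$ an upper bound on $h$ is all that matters, so one explicit $\rho$ serves all nonlinearities with the same bound.
The resulting $v$ is of class $C^2$, so there is no interface to analyze.
A single monotone iteration gives a solution with $S(t)u^*\le u(t)\le u^*$, and these bounds imply \eqref{conv}.

Several ingredients are borrowed.
The iteration below a supersolution is standard; see Robinson--Sier\.z\c{e}ga~\cite{RS13}.
The Pohozaev argument in Section~3 is the one used in \cite{HM}, and Lemma~\ref{Lh} is a computation of Karamata type.
Deforming the radius may be seen as a nonlinear counterpart of testing the stability inequality with multiples of $u_r$, the device by which Cabr\'e--Capella~\cite{CC06} and Villegas~\cite{V12} obtained estimates for stable radial solutions that do not depend on $f$.
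The number $\sqrt{N-1}$ appears in their exponents too.
We are not aware of an earlier use of the supersolution constructed here.

Apart from textbook facts, the only result used without proof is Proposition~\ref{PMN}.
It concerns the ordinary differential equation \eqref{ODE}, it provides the initial function of Theorem~\ref{T1}, and it is quoted for the same purpose in \cite{HM}.
Theorems~\ref{T2} and \ref{T3} do not depend on it.

The paper is arranged as follows.
Section~2 contains two examples.
In Section~3 we collect the properties of $u^*$.
Section~4, the heart of the proof, constructs the supersolution.
Theorems~\ref{T3} and \ref{T1} are proved in Section~5, and Theorem~\ref{T2} in Section~6.

\section{Examples}

\subsection{Example 1}
Let $f(u)=u^p$ with $p>N/(N-2)$, and put $\alpha:=2/(p-1)$.
Then $u^*(r)=Lr^{-\alpha}$ with $L^{p-1}=\alpha(N-2-\alpha)$ is a singular solution satisfying (H1), and
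\[
h\equiv N-2-\alpha=N-2q_f.
\]
Hence (H2) is the same as $q_f>q_{JL}$, and Theorem~\ref{T3} recovers the whole range of powers in \cite{GV97} mentioned above.

\subsection{Example 2}
Let $f(u)=u^\beta e^{u^\sigma}$ with $\beta\ge p_S$ and $0<\sigma\le1$.
Then
\[
\frac{uf'(u)}{f(u)}=\beta+\sigma u^\sigma,\qquad
\frac{f(u)f''(u)}{f'(u)^2}=1-\frac{\beta+\sigma(1-\sigma)u^\sigma}{(\beta+\sigma u^\sigma)^2}\in(0,1).
\]
So (A1)--(A3) hold with $q_f=1$, and (A4) follows from $Q'=uf'-p_Sf\ge0$.
Theorem~\ref{T1} applies for $2<N<10$, although condition (A6) of \cite{HM} fails.

\section{The singular solution}

In this section $q$ stands for $q_f$.
We first recall a consequence of (A1)--(A3); cf.~\cite{FI18}.
Since $f/f'>0$ and $(f/f')'=1-ff''/f'^2\to1-1/q$, we have $q\ge1$, and $uf'(u)\ge pf(u)$ for some $p>1$ and all large $u$.
Hence $f$ grows at least like $u^p$, so that $F$ is finite and $f'(u)\to\infty$.
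L'Hospital's rule, applied to $F/(1/f')$, gives
\begin{equation}\label{fF}
\lim_{u\to\infty}f'(u)F(u)=q.
\end{equation}

\begin{proposition}[{\cite[Theorem 1.1]{MN23}}]\label{PMN}
Assume $N>2$, {\rm (A1)--(A3)} and $q<q_S$.
On some interval $(0,r_1)$, equation~\eqref{ODE} has a positive solution $u^*$ that tends to $\infty$ as $r\to0^+$.
Any two such solutions coincide near $0$, and $u^*$ satisfies \eqref{asym}.
\end{proposition}

The next lemma derives (H1) and the limit of $h$ from \eqref{asym}.

\begin{lemma}\label{Lh}
Assume $N>2$, {\rm (A1)--(A3)} and $q<N/2$.
Let $u^*$ be a positive solution of \eqref{ODE} on $(0,R)$, $R\le\infty$, satisfying \eqref{asym}.
Then
\begin{equation}\label{flux}
m(r):=-r^{N-1}u^{*\prime}(r)=\int_0^rs^{N-1}f(u^*(s))\di s>0\quad\text{for}\ 0<r<R,
\end{equation}
and, as $r\to0^+$, we have $h(r)\to N-2q$ and
\begin{equation}\label{growth}
u^*(r)=O(r^{2-2q-\delta}),\qquad f(u^*(r))=O(r^{-2q-\delta})\quad\text{for every}\ \delta>0.
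\end{equation}
In particular, $u^*\in L^\gamma$ near the origin of $\RN$ for $1\le\gamma<\gamma^*$.
\end{lemma}

\begin{proof}
For small $r$ set $U(r):=F^{-1}[r^2/(2N-4q)]$ and $g:=f(U)$.
Differentiating and using \eqref{fF}, we get
\[
U'=-\frac{rg}{N-2q},\qquad \frac{rg'}{g}=-2f'(U)F(U)\to-2q\quad\text{as}\ r\to0^+.
\]
Integration shows that $g=O(r^{-2q-\delta})$, that $U=O(r^{2-2q-\delta})$, and that $g(\tilde r)/g(r)\to1$ whenever $r\to0^+$ and $\tilde r/r\to1$.
Now \eqref{asym} says that $u^*(r)=U(\tilde r)$ with $\tilde r/r\to1$.
This gives \eqref{growth} and $f(u^*)/g\to1$.
The last assertion follows, because $\gamma<\gamma^*$ means $\gamma(2q-2)<N$.

Take $\delta<N-2q$.
Then $m'=r^{N-1}f(u^*)$ is integrable near $0$, so $m$ has a finite limit $m_0$ at $0$, and consequently $r^{N-2}u^*(r)\to m_0/(N-2)$.
By \eqref{growth}, $m_0=0$, which proves \eqref{flux}.
Since also $r^Ng\to0$, L'Hospital's rule yields
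\[
\lim_{r\to0^+}h=\lim_{r\to0^+}\frac{r^Ng}{m}
=\lim_{r\to0^+}\frac{g}{f(u^*)}\Bigl(N+\frac{rg'}{g}\Bigr)=N-2q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{Psing}}]
Continue the solution of Proposition~\ref{PMN} to the largest interval $(0,R)$ on which it is positive.
As $q<q_S<N/2$, Lemma~\ref{Lh} applies, and $u^{*\prime}<0$ on $(0,R)$.
The function
\[
E(r):=r^N\Bigl(\frac12u^{*\prime}(r)^2+\int_0^{u^*(r)}f(s)\di s\Bigr)+\frac{N-2}{2}r^{N-1}u^*(r)u^{*\prime}(r)
\]
satisfies $E'=-\frac{N-2}{2}r^{N-1}Q(u^*)\le0$.
By \eqref{flux}, \eqref{growth} and $\int_0^uf\le uf(u)$, each of its terms is $O(r^{N+2-4q-2\delta})$ as $r\to0^+$.
Since $q<q_S$, it follows that $E(0^+)=0$, so $E\le0$.
If $R$ were finite, then $u^*(R)=0$, and \eqref{flux} would give $E(R)=\frac12R^Nu^{*\prime}(R)^2>0$.
Hence $R=\infty$.
Uniqueness follows from Proposition~\ref{PMN} and the unique solvability of initial value problems for \eqref{ODE}.
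\end{proof}

\begin{lemma}\label{Lstat}
Under the assumptions of Theorem~{\rm\ref{T3}}, the function $u(x,t)=u^*(x)$ satisfies \eqref{mild} with $u_0=u^*$ for all $x\neq0$ and $t>0$.
\end{lemma}

\begin{proof}
Condition (H1) implies \eqref{flux} and $u^*(r)=o(r^{2-N})$ as $r\to0^+$.
So $u^*$ and $f(u^*)$ are integrable on $B(0,1)$, and by monotonicity they are bounded outside it.
In Green's formula for $u^*$ and a test function on $\{|x|>r\}$, the boundary terms are $O(r^{N-1}(|u^{*\prime}|+u^*))$ and vanish as $r\to0^+$.
Thus $-\Delta u^*=f(u^*)$ as tempered distributions on $\RN$, and therefore
\[
\partial_sS(s)u^*=(\Delta G_s)*u^*=-S(s)f(u^*)\quad\text{for}\ s>0.
\]
Integrate over $(\tau,t)$ and let $\tau\to0^+$.
The claim follows, since $S(\tau)u^*\to u^*$ at every $x\ne0$ by the continuity of $u^*$ there.
\end{proof}

\section{A transformation of the radial variable}

The simplest way to keep the radius away from $0$ is to replace $r$ by the hyperbola $\log(\rho+r)+\log(\rho-r)=\text{const}$.
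This curve never meets the line $\rho=r$, whereas we control $h$ only near the origin.
We therefore replace the logarithm by a small power.

Let $0<\e<1/2$.
For $|\eta|<1$ define $\psi=\psi(\eta)\in(|\eta|,1)$ by
\begin{equation}\label{psi}
(\psi+\eta)^\e+(\psi-\eta)^\e=2^\e,
\end{equation}
and set $\psi(\eta):=|\eta|$ for $|\eta|\ge1$.
The left side of \eqref{psi} has positive derivative in $\psi$.
It is less than $2^\e$ at $\psi=|\eta|$ and, by strict subadditivity, greater than $2^\e$ at $\psi=1$.
Hence $\psi$ is well defined, positive, even, continuous on $\R$ and smooth on $(-1,1)$.

\begin{lemma}\label{Lpsi}
The function $\psi$ belongs to $C^2(\R)$.
For $0<\eta<1$ we have $0<\psi'<1$ and
\begin{equation}\label{ineq}
\psi\psi''+\Bigl(\frac{N-1}{\eta}\psi'-\frac{\e}{2}\psi\Bigr)(\psi-\eta\psi')\ge h_\e(1-\psi'^2),
\end{equation}
where $h_\e:=(1-\e)h_{JL}-\e/2$.
\end{lemma}

\begin{proof}
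For $0<\eta<1$ put
\[
a:=\frac{\eta}{\psi}\in(0,1),\qquad b:=\psi',\qquad k:=\frac{1-b^2}{1-a^2}.
\]
Differentiation of \eqref{psi} gives
\begin{equation}\label{first}
1-b=\Bigl(\frac{1-a}{1+a}\Bigr)^{1-\e}(1+b),\quad\text{that is,}\quad b=\tanh\bigl((1-\e)\artanh a\bigr).
\end{equation}
Since $\tanh$ is increasing and concave on $[0,\infty)$, we have $(1-\e)a\le b\le a$.
In particular $0<b<1$, $k>0$, and
\begin{equation}\label{ab}
\frac12\Bigl(1+\frac1k\Bigr)(1-b^2)=1-\frac{a^2+b^2}{2}\le1-ab\le1-b^2.
\end{equation}
Differentiating \eqref{first} and using $\psi a'=1-ab$, we find
\begin{equation}\label{second}
\psi\psi''=(1-\e)k(1-ab).
\end{equation}
As $\eta\to1^-$ we have $a\to1$ and $1-b\le2(1-a)^{1-\e}\to0$, and so
\[
0\le\psi\psi''\le\frac{(1-b^2)^2}{1-a^2}\le16(1-a)^{1-2\e}\to0.
\]
Thus $\psi\in C^2(\R)$.

By \eqref{second}, the left side of \eqref{ineq} equals
\[
\Bigl((1-\e)k+(N-1)\frac ba\Bigr)(1-ab)-\frac\e2\psi^2(1-ab).
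\]
In view of $b/a\ge1-\e$, $\psi<1$ and \eqref{ab}, this is at least
\[
\Bigl[\frac{1-\e}{2}(k+N-1)\Bigl(1+\frac1k\Bigr)-\frac\e2\Bigr](1-b^2).
\]
Inequality \eqref{ineq} follows, because
\[
(k+N-1)\Bigl(1+\frac1k\Bigr)=N+k+\frac{N-1}{k}\ge N+2\sqrt{N-1}=2h_{JL}.\qedhere
\]
\end{proof}

Now let $f$ and $u^*$ be as in Theorem~\ref{T3}.
Since $h_\e\to h_{JL}$ as $\e\to0^+$, condition (H2) allows us to fix $\e\in(0,1/2)$ and $r_0>0$ such that $h\le h_\e$ on $(0,r_0)$.
For $x\in\RN$ and $0<t<t_0:=r_0^2/\e$ define
\begin{equation}\label{v}
\rho(x,t):=\sqrt{\e t}\,\psi\Bigl(\frac{|x|}{\sqrt{\e t}}\Bigr),\qquad v(x,t):=u^*(\rho(x,t)).
\end{equation}
As $\psi$ is positive, even and $C^2$, both functions are $C^2$ in $\RN\times(0,t_0)$.
Since $\psi(\eta)\ge\max\{|\eta|,\psi(0)\}$ and $u^*$ decreases, we have, with $c:=\sqrt\e\,\psi(0)$,
\begin{equation}\label{vbound}
v(x,t)\le u^*\bigl(\max\{|x|,c\sqrt t\}\bigr),\qquad v(x,t)=u^*(x)\quad\text{for}\ |x|\ge\sqrt{\e t}.
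\end{equation}

\begin{lemma}\label{Lsuper}
At every point of $\RN\times(0,t_0)$ we have $\partial_tv-\Delta v\ge f(v)$ and
\begin{equation}\label{super}
v(t)\ge S(t)u^*+\int_0^tS(t-s)f(v(s))\di s.
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives $\partial_tv-\Delta v=|u^{*\prime}(\rho)|(\Delta\rho-\partial_t\rho)-u^{*\prime\prime}(\rho)|\nabla\rho|^2$.
By the definition of $h$ and by \eqref{ODE},
\[
f(v)=h(\rho)\frac{|u^{*\prime}(\rho)|}{\rho},\qquad
u^{*\prime\prime}(\rho)=\bigl(N-1-h(\rho)\bigr)\frac{|u^{*\prime}(\rho)|}{\rho}.
\]
Therefore
\begin{equation}\label{key}
\partial_tv-\Delta v-f(v)
=\frac{|u^{*\prime}(\rho)|}{\rho}\Bigl[\rho(\Delta\rho-\partial_t\rho)-(N-1)|\nabla\rho|^2-h(\rho)(1-|\nabla\rho|^2)\Bigr].
\end{equation}
Let $\eta:=|x|/\sqrt{\e t}\in(0,1)$.
Then
\[
|\nabla\rho|=\psi',\qquad
\rho\Delta\rho=\psi\psi''+\frac{N-1}{\eta}\psi\psi',\qquad
\rho\,\partial_t\rho=\frac\e2\psi(\psi-\eta\psi'),
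\]
so $\rho(\Delta\rho-\partial_t\rho)-(N-1)|\nabla\rho|^2$ is exactly the left side of \eqref{ineq}.
The bracket in \eqref{key} is thus at least $(h_\e-h(\rho))(1-\psi'^2)$, which is nonnegative because $\rho<\sqrt{\e t}<r_0$.
For $\eta>1$ the function $v=u^*$ solves the equation.
By continuity the differential inequality also holds for $\eta=0$ and $\eta=1$.

Let $0<\tau<t<t_0$.
The continuous functions $v$, $\partial_tv$ and $\Delta v$ are bounded on $\RN\times[\tau,t]$, since for $|x|\ge r_0$ they equal $u^*$, $0$ and $-f(u^*)$.
Duhamel's formula and the differential inequality give
\[
v(t)\ge S(t-\tau)v(\tau)+\int_\tau^tS(t-s)f(v(s))\di s.
\]
By \eqref{vbound}, $G_{t-\tau}(x-y)v(y,\tau)\to G_t(x-y)u^*(y)$ for $y\ne0$ as $\tau\to0^+$.
Fatou's lemma now yields \eqref{super}.
\end{proof}

\section{Nonuniqueness in the supercritical case}

\begin{proof}[Proof of Theorem~{\rm\ref{T3}}]
By Lemma~\ref{Lstat}, $u^*$ is a solution.
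To construct the other one, define on $\RN\times(0,t_0)$
\[
w_0:=0,\qquad w_{n+1}(t):=S(t)u^*+\int_0^tS(t-s)f(w_n(s))\di s.
\]
Since $f$ is nonnegative and nondecreasing, \eqref{super} and induction give $w_n\le w_{n+1}\le v$.
By monotone convergence, $u:=\lim_{n\to\infty}w_n$ satisfies \eqref{mild} with $u_0=u^*$ at every point, and
\begin{equation}\label{sandwich}
0<S(t)u^*\le u(t)\le v(t)\le u^*.
\end{equation}
Together with \eqref{vbound} this proves \eqref{bound}.
So $u(t)$ is bounded for each $t\in(0,t_0)$, and $u$ differs from $u^*$.

For $0<\tau<t<t_0$, the semigroup property turns \eqref{mild} into
\[
u(t)=S(t-\tau)u(\tau)+\int_\tau^tS(t-s)f(u(s))\di s,
\]
where the initial value and the source are bounded.
By interior regularity for the linear heat equation, $u$ is locally H\"older continuous.
Then so is $f(u)$, and hence $u$ is a classical solution in $\RN\times(0,t_0)$.

Finally, let $1\le\gamma<\infty$ and $u^*\in L^\gamma(B(0,1))$.
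Write $u^*=\phi_1+\phi_2$, where $\phi_1:=\min\{u^*,u^*(1)\}$ is bounded and uniformly continuous and $\phi_2\in L^\gamma(\RN)$.
By \eqref{sandwich} we have $0\le u^*-u(t)\le u^*-S(t)u^*$.
Therefore
\[
\|u(t)-u^*\|_{L^\gamma_{ul}(\RN)}
\le|B(0,1)|^{1/\gamma}\|S(t)\phi_1-\phi_1\|_{L^\infty(\RN)}+\|S(t)\phi_2-\phi_2\|_{L^\gamma(\RN)},
\]
and the right side tends to $0$ as $t\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T1}}]
By (A1) and (A2), $f$ is nonnegative, nondecreasing and locally Lipschitz.
Since $q_f<q_S<N/2$ and $u^*$ satisfies \eqref{asym}, Lemma~\ref{Lh} applies with $R=\infty$.
Identity \eqref{flux} gives (H1), and (H2) holds because
\[
\lim_{r\to0^+}h(r)=N-2q_f<N-2q_{JL}=h_{JL}.
\]
The same lemma shows that $u^*\in L^\gamma(B(0,1))$ for $1\le\gamma<\gamma^*$.
All the assertions now follow from Theorem~\ref{T3}.
\end{proof}

\section{Nonuniqueness in the critical and subcritical cases}

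\begin{proof}[Proof of Theorem~{\rm\ref{T2}}]
Here \eqref{asym} and $q_f<N/2$ are assumed, so Lemma~\ref{Lh} again applies with $R=\infty$.
It gives (H1), the integrability of $(u^*)^\gamma$ on $B(0,1)$ for $1\le\gamma<\gamma^*$, and $h(r)\to N-2q_f$.
Since $q_f\ge q_S>q_{JL}$, condition (H2) holds, and Theorem~\ref{T3} completes the proof.
\end{proof}

\end{document}
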